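\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\title{Stability conditions on non-K\"ahler Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{NaC}{Notation and Convention}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
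\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\dbar}{\bar{\partial}}

\begin{document}

\begin{abstract}
We show that a non-K\"ahler principal elliptic bundle over a K3 surface or a two-dimensional torus has no Bridgeland stability condition whose central charge factors through the Chern character. This gives simply connected, balanced Calabi--Yau threefolds with $H^1(\mcO)=H^2(\mcO)=0$ and no such stability condition, even if the Chern character is taken in Bott--Chern cohomology.

In the opposite direction, we construct stability conditions with respect to a lattice of rank two on every compact complex threefold without divisors, in particular on Clemens manifolds.
\end{abstract}

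\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and Results}
The existence of stability conditions \cite{bri07} on Calabi--Yau threefolds was first studied family by family, through Bogomolov--Gieseker type inequalities. Li treated quintic threefolds in this way \cite{li19}, and Koseki treated double and triple solids \cite{kos22}. The projective case is now settled. Every smooth projective variety has a stability condition whose central charge is a linear function of the Chern character \cite{li26}; see also \cite{che26, lll26}. Among non-algebraic manifolds, existence is known for generic K3 surfaces \cite{hms08} and generic complex tori \cite{mei12}.

The Calabi--Yau threefolds used in geometry and in string theory are not all K\"ahler. There are two main sources of non-K\"ahler examples. One consists of the elliptic bundles over K3 surfaces of Goldstein and Prokushkin \cite{gp04}, which include the threefolds on which Fu and Yau solved the Hull--Strominger system \cite{fy08}. The other consists of the Clemens manifolds, which have $b_2=0$ and are reached from projective threefolds by conifold transitions \cite{fri91}. In this paper we study the existence problem for both classes.

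We call a stability condition \emph{topological} if its central charge factors through the Chern character in de Rham cohomology. We say that it is \emph{of Bott--Chern type} if its central charge factors through the finer Chern character in Bott--Chern cohomology. Numerical stability conditions are topological, and topological ones are of Bott--Chern type. Our main result is the following.

\begin{thm}[Section \ref{sec:proof}] \label{thm:main}
Let $X$ be a holomorphic principal bundle, with fibre an elliptic curve, over a K3 surface or a two-dimensional complex torus.
\begin{enumerate}
\item If $X$ has a topological stability condition, then $X$ is K\"ahler.
\item If $X$ has a stability condition of Bott--Chern type, then $X$ has a pluriclosed metric.
\end{enumerate}
\end{thm}

We do not assume that the stability condition is geometric or that it is obtained by tilting. The support property is used only through the existence of Jordan--H\"older filtrations. The proof also gives the following.

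\begin{cor}[Section \ref{sec:proof}] \label{cor:main}
The non-K\"ahler Goldstein--Prokushkin threefolds and the Iwasawa manifold have no stability condition of Bott--Chern type. In particular, there is a simply connected, balanced, compact complex threefold $X$ with
\[
K_X \cong \mcO_X, \qquad H^1(X, \mcO_X)=H^2(X, \mcO_X)=0,
\]
which has no numerical, topological or Bott--Chern type stability condition.
\end{cor}

So the conclusion of \cite{li26} fails for non-K\"ahler Calabi--Yau threefolds. The situation changes if we allow an arbitrary lattice of finite rank, as in the general definition of a stability condition.

\begin{thm}[Theorem \ref{thm:exist}] \label{thm:main2}
Let $X$ be a compact complex threefold containing no divisor, for example a Clemens manifold. Then $X$ has a stability condition with respect to a lattice of rank two, for which all skyscraper sheaves are stable of phase one.
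\end{thm}

Some Goldstein--Prokushkin threefolds have no divisors (Remark \ref{rmk:nodiv}). Hence the hypothesis on the central charge in Theorem \ref{thm:main} cannot be dropped.

\subsection{Strategy of the proof}
Let $F$ be a fibre of a non-K\"ahler elliptic bundle. Every line bundle of degree zero on $F$ has vanishing Chern character on $X$. This is not yet a contradiction, since such a sheaf could be unstable, with stable factors supported on all of $X$. We control the stable factors as follows.
\begin{enumerate}
\item If an object is fixed to all orders by an infinitesimal symmetry of $D^b(X)$, then each of its stable factors is fixed to first order.
\item Suppose that $H^1(X, \mcO_X) \to H^1(F, \mcO_F)$ is non-zero. Applying (1) to classes in $H^1(\mcO)$, we show that the points of a very general fibre are stable. This forces $Z(\mcO_F) \neq 0$.
\item Suppose that this map is zero. We apply (1) to the vector field along the fibres, and show that a very general line bundle of degree zero on a very general fibre is itself stable.
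\end{enumerate}

The idea of deducing the stability of points from the action of $\Pic^0$ is due to Fu, Li and Zhao \cite{flz22}. They use a theorem of Polishchuk \cite{pol07} on connected algebraic groups. Step (1) is an elementary substitute, which works on non-algebraic manifolds and for symmetries defined only on an open subset. The phase estimates in step (2) follow the method of \cite[Lemma 10.1]{bri08}. The decomposition used in step (3) is a simple case of the spectral construction for elliptic bundles, for which see \cite{bht13}.

For Theorem \ref{thm:main2} we use a heart of perverse coherent sheaves. It has finite length modulo points, for the same reason as the hearts in \cite{ab10, mei12}.

\subsection{Open problems}
Our results fall short of a full solution of the existence problem. In particular, we leave the following questions open.
\begin{enumerate}
\item Does every compact K\"ahler manifold have a topological stability condition? Our obstruction vanishes in this case, but our construction gives no topological central charge.
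\item Does a Clemens manifold have a topological stability condition? If it contains a smooth curve, then no such stability condition makes all points stable (Remark \ref{rmk:clemens}). We cannot exclude the others.
\item Does the converse of Theorem \ref{thm:main} (2) hold?
\end{enumerate}

\subsection{Plan of the paper}
Section \ref{sec:prelim} collects facts on stability conditions and elliptic bundles. Steps (1), (2) and (3) are carried out in Sections \ref{sec:flow}, \ref{sec:case1} and \ref{sec:case2}. In Section \ref{sec:proof} we prove Theorem \ref{thm:main} and Corollary \ref{cor:main}, and in Section \ref{sec:exist} we prove Theorem \ref{thm:main2}.

\begin{NaC}
Manifolds are complex, compact and connected.
\begin{itemize}
\item $D^b(X)$ is the derived category of complexes of $\mcO_X$-modules with bounded coherent cohomology, and $K(X)$ is its Grothendieck group.
\item For a submanifold $Y \subset X$, we write $E|_Y$ for the derived restriction of $E$. We regard sheaves on $Y$ as sheaves on $X$.
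\item A rational curve is an irreducible curve of geometric genus zero.
\item A Hermitian form $\Omega$ on a threefold is \emph{balanced} if $d(\Omega^2)=0$, and \emph{pluriclosed} if $\partial\dbar\Omega=0$.
\end{itemize}
\end{NaC}

\section{Preliminaries} \label{sec:prelim}

\subsection{Stability conditions}
Let $X$ be a manifold. We consider pairs $\sigma=(Z, \mcP)$, where $\mcP$ is a slicing of $D^b(X)$ and $Z \colon K(X) \to \bC$ is a homomorphism with $Z(E) \in \bR_{>0}\,e^{i\pi\phi}$ for $0 \neq E \in \mcP(\phi)$; see \cite{bri07}. We call $\sigma$ a \emph{pre-stability condition} if every abelian category $\mcP(\phi)$ has finite length. We call $\sigma$ a \emph{stability condition} if $Z$ factors through a homomorphism from $K(X)$ to a lattice of finite rank, and the support property holds for this lattice. Every stability condition is a pre-stability condition.

Given a pre-stability condition, every non-zero object $E$ has a filtration whose quotients $A_1, \dots, A_n$ are stable, with $\phi(A_1) \geq \dots \geq \phi(A_n)$. We call them the \emph{stable factors} of $E$. We use the following standard facts.
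\begin{itemize}
\item For any filtration of this form with $n \geq 1$, the maps $A_1 \to E$ and $E \to A_n$ are non-zero.
\item If $A$ and $A'$ are stable and $\Hom(A, A') \neq 0$, then either $\phi(A)<\phi(A')$ or $A \cong A'$.
\item Non-zero endomorphisms of a stable object are invertible. So a stable object is indecomposable and has connected support.
\end{itemize}

By \cite{bsw23}, there is a Chern character
\[
\ch_{\BC} \colon K(X) \to \bigoplus_p H^{p,p}_{\BC}(X, \bR)
\]
which lifts the usual one, commutes with pull-back, and satisfies the Grothendieck--Riemann--Roch theorem. In particular, $\ch_{\BC}(\mcO_x)$ is the class of a point. It does not depend on $x$, and it spans the top Bott--Chern group.

\subsection{Elliptic bundles}
Let $T=\bC/\Gamma$ be an elliptic curve, with $\Gamma=\bZ+\tau\bZ$. A holomorphic principal $T$-bundle $\pi \colon X \to B$ has a characteristic class
\[
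c=c_1+\tau c_2 \in H^2(B, \Gamma).
\]
By the exact sequence $0 \to \Gamma \to \mcO_B \to \mcO_B/\Gamma \to 0$, a class $c$ occurs if and only if its image in $H^2(B, \mcO_B)$ vanishes. The line bundle $R^1\pi_*\mcO_X$ is trivial. Hence the restriction map
\begin{equation} \label{eq:res}
H^1(X, \mcO_X) \to H^1(F, \mcO_F)
\end{equation}
is either zero for all fibres $F$ or non-zero for all of them.

Now let $B=S$ be a K3 surface or a two-dimensional torus. Then $K_X=\pi^*K_S$ is trivial. Fix a K\"ahler form $\omega$ on $S$. The harmonic representative of $c$ has the form $\gamma=\gamma^{2,0}+\gamma^{1,1}$. There is a $T$-invariant $(1,0)$-form $\theta$ on $X$ which restricts to $dz$ on the fibres and satisfies $d\theta=\pi^*\gamma$. We put
\[
\Xi:=\gamma^{1,1}\wedge\overline{\gamma^{1,1}}-\gamma^{2,0}\wedge\overline{\gamma^{2,0}},
\qquad
\kappa:=\int_S \Xi.
\]
We call $X$ a \emph{Goldstein--Prokushkin threefold} if $\gamma\wedge\omega=0$ for some $\omega$. The Iwasawa manifold is an example, with $S$ an abelian surface and $\gamma \neq 0$ of type $(2,0)$.

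\begin{lem} \label{lem:bundle}
Let $F$ be a fibre of $\pi \colon X \to S$.
\begin{enumerate}
\item If $c=0$, then $X$ is K\"ahler. If $c \neq 0$, then $\ch(\mcO_F)=0$, and every irreducible surface in $X$ is a union of fibres.
\item If $\kappa=0$, then $X$ has a pluriclosed metric. If $\kappa \neq 0$, then $\ch_{\BC}(\mcO_F)=0$.
\item If $\gamma\wedge\omega=0$ and $c \neq 0$, then $X$ is balanced and $\kappa<0$.
\item Let $S$ be a K3 surface. If $c_1, c_2$ form a basis of a primitive sublattice of $H^2(S, \bZ)$, then $X$ is simply connected. If $\gamma^{2,0} \neq 0$, then $H^1(X, \mcO_X)=H^2(X, \mcO_X)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $c=0$, then $\pi^*\omega+i\theta\wedge\bar\theta$ is a K\"ahler form. Suppose that $c \neq 0$. The class of a point of $S$ equals $c \cup c'$ for some $c' \in H^2(S, \bC)$, and $\pi^*c=0$. So $\ch(\mcO_F)=[F]=0$. A surface dominating $S$ would have positive intersection number with $F$, so there is none.

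(2) The components of $\gamma$ are closed, so
\[
\partial\dbar(\theta\wedge\bar\theta)
=\partial\bigl(\pi^*\gamma^{1,1}\wedge\bar\theta-\theta\wedge\pi^*\overline{\gamma^{2,0}}\bigr)
=\pi^*\Xi.
\]
If $\kappa \neq 0$, then $\Xi/\kappa$ represents the Bott--Chern class of a point of $S$, and its pull-back $\ch_{\BC}(\mcO_F)$ vanishes. If $\kappa=0$, there is a real function $u$ with $i\partial\dbar u\wedge\omega=\Xi$. Adding a constant, we may assume $u>0$. Then $\pi^*(u\omega)+i\theta\wedge\bar\theta$ is pluriclosed.

(3) The square of $\pi^*\omega+i\theta\wedge\bar\theta$ is closed, and $\kappa<0$ by the Hodge--Riemann relations.

(4) The boundary map $\pi_2(S)=H_2(S, \bZ) \to \Gamma=\pi_1(T)$ is given by $c$, and it is surjective under the first assumption. In the Leray spectral sequence for $\mcO_X$, the differential $H^0(S, R^1\pi_*\mcO_X) \to H^2(S, \mcO_S)$ sends the class of $\bar\theta$ to that of $\overline{\gamma^{2,0}}$. Under the second assumption it is an isomorphism. Since $H^1(S, \mcO_S)=0$, the claim follows.
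\end{proof}

\section{Infinitesimal symmetries of stable factors} \label{sec:flow}

In this section $X$ is a manifold of any dimension, with a fixed pre-stability condition.

\begin{defin}
A \emph{formal flow} on an open set $U \subset X$ is a sequence $(\Phi_r)_{r \geq 1}$ of exact functors on $\mcO_U$-modules, with filtrations by subfunctors
\[
\Phi_r=\Phi_r^0 \supset \Phi_r^1 \supset \dots \supset \Phi_r^r=0,
\]
such that each $\Phi_r^k/\Phi_r^{k+1}$ is the identity functor, and each $\Phi_r^k/\Phi_r^{k+2}$ is isomorphic to $\Phi_2$ as an extension of the identity by itself.
\end{defin}

These functors preserve coherence and supports, so they act on the objects of $D^b(X)$ supported in $U$. We need two examples. Put $U_r:=U \times \Spec\bC[t]/(t^r)$, with projection $q \colon U_r \to U$. In both examples the filtration is given by the powers of $t$.

\begin{itemize}
\item \emph{The flow of a class $\eta \in H^1(U, \mcO_U)$.} Let $N_r$ be the push-forward by $q$ of the line bundle with transition functions $\exp(t\eta_{ij})$, and put $\Phi_r(G):=G \otimes N_r$. The bundle $N_2$ is the extension of $\mcO_U$ by itself with class $\eta$.
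\item \emph{The flow of a holomorphic vector field $v$ on $U$.} Put $\Phi_r(G):=q_*\exp(tv)^*q^*G$. A splitting of $\Phi_2(G) \to G$ is the same as a \emph{$v$-connection}, that is, a $\bC$-linear map $\nabla \colon G \to G$ with $\nabla(fs)=v(f)s+f\nabla s$.
\end{itemize}

\begin{prop} \label{prop:flow}
Let $(\Phi_r)$ be a formal flow on $U$. Let $E \in D^b(X)$ be an object whose stable factors are all supported in $U$, and assume that $\Phi_r(E) \cong E^{\oplus r}$ for all $r$. Then $\Phi_2(G) \to G$ splits for every cohomology sheaf $G$ of every stable factor of $E$.
\end{prop}

\begin{proof}
If $M \in \mcP(\phi)$ is supported in $U$, then $\Phi_r(M)$ is an iterated extension of copies of $M$, so it lies in $\mcP(\phi)$. Therefore $\Phi_r$ takes the Harder--Narasimhan filtration of $E$ to that of $E^{\oplus r}$. By uniqueness, $\Phi_r(M) \cong M^{\oplus r}$ for every Harder--Narasimhan factor $M$ of $E$.

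Let $A$ be a Jordan--H\"older factor of such an $M \in \mcP(\phi)$, and let $\ell$ be the length of $M$. The functor $\Phi_r$ preserves exact triangles, so $\Phi_r(A)$ is a subquotient of $M^{\oplus r}$ in $\mcP(\phi)$. The Loewy length, that is, the length of the socle filtration, is the same for $M$ and $M^{\oplus r}$, and it does not increase under subquotients. Thus $\Phi_r(A)$ has Loewy length at most $\ell$ for all $r$.

Suppose that $\Phi_2(A) \to A$ does not split. Then $\Phi_r(A)$ has a composition series $0=Q_0 \subset Q_1 \subset \dots \subset Q_r$ in which no $Q_{k+2}/Q_k$ is semisimple. We claim that the socle of any such object is $Q_1$. By induction on $r$, the socle of $Q_r/Q_1$ is $Q_2/Q_1$. A simple subobject different from $Q_1$ would map isomorphically onto it, and $Q_2$ would be semisimple. This proves the claim. Applying it to all the quotients $Q_r/Q_k$, we see that $\Phi_r(A)$ has Loewy length $r$. This is a contradiction for $r>\ell$.

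Hence $\Phi_2(A) \to A$ splits. Since $\Phi_2$ is exact, we get a splitting on each cohomology sheaf.
\end{proof}

\begin{lem} \label{lem:trace}
In the situation of Proposition \ref{prop:flow}, suppose that $(\Phi_r)$ is the flow of $\eta \in H^1(U, \mcO_U)$. Let $g \colon Y \to U$ be a holomorphic map from a manifold, with image in the support of a stable factor of $E$. Then $g^*\eta=0$.
\end{lem}

\begin{proof}
Some cohomology sheaf $G$ of this factor has $g(Y)$ in its support. So the sheaf $g^*G$ has positive rank $\rho$. By Proposition \ref{prop:flow}, the exact sequence
\[
0 \to g^*G \to g^*G \otimes g^*N_2 \to g^*G \to 0
\]
splits. Its class in $\Ext^1(g^*G, g^*G)$ is $g^*\eta\cdot\mathrm{id}$, whose trace is $\rho\, g^*\eta$.
\end{proof}

\begin{lem} \label{lem:curve}
Let $\Sigma$ be an analytic subset of dimension at most one in a manifold $B$. Let $C \subset \Sigma$ be an irreducible curve whose normalization $\widetilde{C}$ has positive genus. Then there are an open set $U \supset \Sigma$ and a class in $H^1(U, \mcO_U)$ whose pull-back to $\widetilde{C}$ is non-zero.
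\end{lem}

\begin{proof}
Choose two disjoint finite sets, each meeting every curve in $\Sigma$. Their complements in $\Sigma$ are Stein. By \cite{siu76} they have Stein open neighbourhoods $U_1, U_2$ in $B$. Put $U:=U_1 \cup U_2$. The Mayer--Vietoris sequence gives $H^2(U, I_\Sigma)=0$. Hence both maps in
\[
H^1(U, \mcO_U) \to H^1(\Sigma, \mcO_\Sigma) \to H^1(\widetilde{C}, \mcO_{\widetilde{C}})
\]
are surjective.
\end{proof}

We will use the following condition on a manifold $B$. It is vacuous for surfaces.
\begin{itemize}
\item[$(*)$] Every irreducible analytic subset $V \subsetneq B$ of dimension at least two contains a smooth curve $C$ such that $H^1(B, \mcO_B) \to H^1(C, \mcO_C)$ is non-zero.
\end{itemize}

\begin{prop} \label{prop:support}
Let $f \colon X \to B$ be either the identity or a principal elliptic bundle, where $B$ satisfies $(*)$. Let $p \in B$ be a point on no rational curve, and let $E$ be an object with support $f^{-1}(p)$. Assume that the support of each stable factor $A_i$ of $E$ has the form $f^{-1}(V_i)$, with $V_i \neq B$. Then $V_i=\{p\}$ for some $i$.
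\end{prop}

\begin{proof}
Let $U \subset B$ be an open set containing all the $V_i$, and let $\eta \in H^1(U, \mcO_U)$. The bundles $N_r$ are trivial near $p$, so $E \otimes f^*N_r \cong E^{\oplus r}$. Let $g \colon Y \to V_i$ be a holomorphic map from a manifold. By Lemma \ref{lem:trace}, the pull-back of $\eta$ to $Y \times_B X$ vanishes. The map $H^1(Y, \mcO) \to H^1(Y \times_B X, \mcO)$ is injective by the Leray spectral sequence, so $g^*\eta=0$.

Taking $U=B$ and using $(*)$, we see that every $V_i$ has dimension at most one. Taking $U$ as in Lemma \ref{lem:curve}, with $\Sigma=\bigcup_i V_i$, we see that all curves in $\Sigma$ are rational. Some $V_i$ contains $p$, and $p$ is then an isolated point of it. Since $V_i$ is connected, $V_i=\{p\}$.
\end{proof}

\begin{lem} \label{lem:simple}
Let $L$ be a non-zero coherent sheaf. If the cohomology sheaves of a stable object $A$ are iterated extensions of $L$, then $A$ is a shift of $L$.
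\end{lem}

\begin{proof}
Let $a \leq b$ be the lowest and highest degrees in which $A$ has cohomology. There are a surjection $\mcH^b(A) \to L$ and an injection $L \to \mcH^a(A)$. They give a morphism $A \to A[a-b]$ which is non-zero on $\mcH^b$. By stability, $a=b$ and this morphism is invertible. So $\mcH^b(A) \cong L$.
\end{proof}

\section{The case of non-zero restriction} \label{sec:case1}

\subsection{Stability of points}

\begin{prop} \label{prop:points}
Let $\pi \colon X \to S$ be as in Lemma \ref{lem:bundle}. Assume that $c \neq 0$ and that the map \eqref{eq:res} is non-zero. Let $p \in S$ be a point on no rational curve. Then, for every pre-stability condition and every $x \in \pi^{-1}(p)$, the sheaf $\mcO_x$ is stable.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:trace} to $E=\mcO_x$ and to the classes in $H^1(X, \mcO_X)$. It shows that the support of a stable factor of $\mcO_x$ contains no fibre. In particular, it is not $X$.

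By Lemma \ref{lem:bundle} (1), every surface in $X$ contains a fibre, so $X$ satisfies $(*)$. A rational curve in $X$ maps onto a rational curve in $S$, so there is none through $x$. By Proposition \ref{prop:support} with $f=\mathrm{id}$, some stable factor is supported at $x$. By Lemma \ref{lem:simple}, it is a shift of $\mcO_x$.
\end{proof}

\subsection{Positivity on curves}

\begin{prop} \label{prop:positive}
Let $X$ be any threefold with a pre-stability condition, and let $\iota \colon F \hookrightarrow X$ be a smooth curve. Assume that the sheaves $\mcO_x$ with $x \in F$ are stable and have the same central charge. Then they have the same phase $\phi_0$, and all stable factors of $\mcO_F$ have phases in $(\phi_0-1, \phi_0)$. In particular,
\[
Z(\mcO_F) \notin \bR\cdot Z(\mcO_x).
\]
\end{prop}

\begin{proof}
Write $\phi_x$ for the phase of $\mcO_x$. For any object $A$, we have
\[
\Hom(A, \mcO_x[-j]) \cong H^j(A|_x)^\vee, \qquad
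\Hom(\mcO_x, A[j+3]) \cong H^j(A|_x).
\]
So if $x \in F$, and $A$ is stable and is not a shift of $\mcO_x$, then
\begin{equation} \label{eq:phase}
H^j(A|_x) \neq 0 \quad \Longrightarrow \quad \phi_x-3<\phi(A)+j<\phi_x.
\end{equation}

Let $A_1, \dots, A_n$ be the stable factors of $\mcO_F$. Suppose that $\phi_y>\phi_{y'}$ for some $y, y' \in F$. Since the central charges agree, $\phi_y \geq \phi_{y'}+2$. Choose $x \in F$ at which all the upper semicontinuous functions $\dim H^j(A_i|_x)$ take their minimum on $F$. If $H^j(A_i|_x) \neq 0$, then the same holds at every point of $F$. Applying \eqref{eq:phase} at $y$ and $y'$, we get
\[
\phi_{y'}-1<\phi(A_i)+j<\phi_{y'}.
\]
Thus, for each $i$ with $x \in \Supp A_i$, there is exactly one such degree $j=j_i$, and $j_i$ is non-decreasing in $i$. The stalk of $A_i$ at $x$ is therefore a free module placed in degree $j_i$. The connecting morphism of the filtration maps it to a complex with cohomology in degrees less than $j_i$, and so vanishes on stalks. Hence $\mcO_{F,x}$ is a free $\mcO_{X,x}$-module, which is absurd. This proves that $\phi_x=\phi_0$ is constant on $F$.

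Every object of $D^b(F)$ is the sum of its shifted cohomology sheaves. Since $\Hom(A_1|_F, \mcO_F) \neq 0$, we have $\mcH^j(A_1|_F) \neq 0$ for some $j \in \{0, 1\}$. For $x$ in the support of this sheaf, $\Hom(A_1, \mcO_x[-j]) \neq 0$. So $\phi(A_1)<\phi_0$, unless $A_1 \cong \mcO_x$. The latter is impossible because $\Hom(\mcO_x, \mcO_F)=0$.

Similarly, $\Hom(\mcO_F, \iota^!A_n) \neq 0$, so $\mcH^j(\iota^!A_n) \neq 0$ for some $j \in \{-1, 0\}$. For $x$ in the support of this sheaf, $\Ext^1_F(\mcO_x, \mcH^j(\iota^!A_n)) \neq 0$, and hence $\Hom(\mcO_x, A_n[j+1]) \neq 0$. So $\phi(A_n)>\phi_0-1$, unless $A_n \cong \mcO_x[-1]$. The latter is impossible because $\Hom(\mcO_F, \mcO_x[-1])=0$.
\end{proof}

\section{The case of zero restriction} \label{sec:case2}

When \eqref{eq:res} vanishes, $\mcO_X$ may be a spherical object, and the argument of Section \ref{sec:case1} no longer bounds the supports of the stable factors of a point. We work with line bundles on the fibres instead.

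Let $\pi \colon X \to B$ be a principal $T$-bundle over a manifold. Let $v$ be the vector field generating the action. For every fibre $F_b$ we identify $\Pic^0(F_b)$ with $\Pic^0(T)$. For $P \in \Pic^0(T)$, let $\mcC_P \subset D^b(X)$ consist of the objects $A$ such that, for all $b \in B$, the cohomology sheaves of $A|_{F_b}$ are iterated extensions of $P$. This is a thick subcategory, and the supports of its objects are unions of fibres.

Let $A \in \mcC_P$ and $A' \in \mcC_{P'}$, with $P \neq P'$. All derived fibres of the coherent complex $R\pi_*R\mcH om(A, A')$ vanish. So this complex is zero, and
\begin{equation} \label{eq:orth}
\Hom(A, A'[k])=0 \quad \text{for all } k.
\end{equation}
Consequently the categories $\mcC_P$ generate a triangulated subcategory which is their direct sum.

\begin{lem} \label{lem:weights}
A coherent sheaf $G$ with a $v$-connection is a finite direct sum of sheaves $G_P \in \mcC_P$, with the following properties.
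\begin{enumerate}
\item If $G_P$ has rank $\rho>0$, then $\det G_P$ restricts to $P^{\otimes\rho}$ on every fibre.
\item If $G_P$ is supported on one fibre $F$, then it is an iterated extension of the line bundle $P$ on $F$.
\end{enumerate}
\end{lem}

\begin{proof}
A $v$-connection is an integrable connection relative to $\pi$. By \cite[Chapitre I, Th\'eor\`eme 2.23]{del70}, a coherent sheaf with such a connection is, locally on $X$, the pull-back of a coherent sheaf from $B$ with its canonical relative connection. Parallel transport around the loops in the fibres therefore defines an action of $\Gamma=\pi_1(T)$ on $(G, \nabla)$.

The group $\Gamma$ is abelian and $\End(G)$ is finite dimensional. So $G$ is a finite sum of generalized eigensheaves $G_\chi$, indexed by characters $\chi \colon \Gamma \to \bC^*$. Let $P_\chi$ be the flat line bundle on $T$ with monodromy $\chi$. Define $G_P$ as the sum of the $G_\chi$ with $P_\chi \cong P$.

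The restriction $G_\chi|_{F_b}$ is computed by the Koszul complex on local coordinates at $b$, whose differentials commute with $\nabla$. Its cohomology sheaves are flat bundles on $F_b$ whose monodromy has the single eigencharacter $\chi$. So they are iterated extensions of $P_\chi$, and $G_P \in \mcC_P$. The same argument, applied to the quotients $\mathfrak{m}_b^kG_\chi/\mathfrak{m}_b^{k+1}G_\chi$, proves (2).

In case (1), the sheaf $G_P$ is locally free near a general fibre. So $\det G_P$ restricts to $P^{\otimes\rho}$ on a general fibre, and by continuity on every fibre.
\end{proof}

\begin{prop} \label{prop:line}
Assume that $B$ satisfies $(*)$ and that the map \eqref{eq:res} is zero. Let $p \in B$ be a point on no rational curve, and put $F:=\pi^{-1}(p)$. Then all but countably many line bundles of degree zero on $F$ are stable for every pre-stability condition on $X$.
\end{prop}

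\begin{proof}
Line bundles in the image of $H^1(X, \mcO_X) \to \Pic(X)$ restrict trivially to $F$. The cokernel of this map embeds in $H^2(X, \bZ)$. So the image of $\Pic(X) \to \Pic(F)$ is countable. For all but countably many $P \in \Pic^0(F)$, no positive power of $P$ lies in this image. Fix such a $P$, and let $L \in \mcC_P$ be its push-forward to $X$.

A flat connection on $P$ gives an action of $\bC$ on $L$ which lifts the flow of $v$. Hence $\Phi_r(L) \cong L^{\oplus r}$ for the formal flow of $v$. By Proposition \ref{prop:flow}, every cohomology sheaf of every stable factor $A_i$ of $L$ has a $v$-connection. By Lemma \ref{lem:weights} and \eqref{eq:orth}, the whole filtration of $L$ lies in $\bigoplus_{P'}\mcC_{P'}$. Each $A_i$ is indecomposable, so it lies in a single summand.

Project the filtration to $\mcC_{P'}$, with $P' \neq P$. We get a filtration of the zero object by stable objects of non-increasing phases, which must be empty. Hence $A_i \in \mcC_P$ for all $i$. Projecting the canonical filtration of $A_i$ in the same way, we see that $G=G_P$ for each cohomology sheaf $G$ of $A_i$.

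By Lemma \ref{lem:weights} (1) and the choice of $P$, none of these sheaves has positive rank. So $\Supp A_i=\pi^{-1}(V_i)$ with $V_i \neq B$. By Proposition \ref{prop:support}, some $A_i$ is supported on $F$. By Lemma \ref{lem:weights} (2) and Lemma \ref{lem:simple}, this $A_i$ is a shift of $L$. Therefore $L$ is stable.
\end{proof}

\section{Non-existence of stability conditions} \label{sec:proof}

We combine the two cases.

\begin{thm} \label{thm:nonzero}
Let $\pi \colon X \to S$ be a principal elliptic bundle over a K3 surface or a two-dimensional torus, with $c \neq 0$. Let $(Z, \mcP)$ be a pre-stability condition such that $Z(\mcO_x)$ does not depend on $x$. Then $Z(\mcO_F) \neq 0$ for a very general fibre $F$.
\end{thm}

\begin{proof}
The surface $S$ contains at most countably many rational curves. Let $F$ be the fibre over a point on none of them. If \eqref{eq:res} is non-zero, the claim follows from Propositions \ref{prop:points} and \ref{prop:positive}. Otherwise, by Proposition \ref{prop:line}, there is a stable sheaf of the form $\mcO_F(x-y)$, with $x, y \in F$. Then $Z(\mcO_F)=Z(\mcO_F(x-y)) \neq 0$.
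\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In both cases $Z(\mcO_x)$ is independent of $x$. We use Lemma \ref{lem:bundle}. If $X$ is not K\"ahler, then $c \neq 0$ and $\ch(\mcO_F)=0$. If $X$ has no pluriclosed metric, then $\kappa \neq 0$, so $c \neq 0$ and $\ch_{\BC}(\mcO_F)=0$. In either case $Z(\mcO_F)=0$, which contradicts Theorem \ref{thm:nonzero}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
A non-K\"ahler Goldstein--Prokushkin threefold has $\kappa<0$ by Lemma \ref{lem:bundle} (3). So $\ch_{\BC}(\mcO_F)=0$, and Theorem \ref{thm:nonzero} applies.

Let $S$ be a K3 surface of Picard rank $20$, and let $c_1, c_2$ be a basis of its transcendental lattice. After changing the sign of $c_2$ if necessary, $H^{2,0}(S)$ is spanned by $c=c_1+\tau c_2$, with $\tau$ in the upper half plane. Let $X$ be the principal $\bC/(\bZ+\tau\bZ)$-bundle with characteristic class $c$. Then $\gamma=\gamma^{2,0} \neq 0$, so $\gamma\wedge\omega=0$. The transcendental lattice is primitive. By Lemma \ref{lem:bundle} (3) and (4), $X$ has all the stated properties.
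\end{proof}

\begin{rmk}
There is also a simply connected fourfold with trivial canonical bundle and no topological stability condition. Keep $S$, $X$ and $c$ as in the last proof. Let $c_1', c_2'$ be a basis of a hyperbolic plane in $\NS(S)$. Let $B \to S$ be the elliptic bundle with class $c_1'+ic_2'$, and put $W:=X \times_S B$. The classes $c_1, c_2, c_1', c_2'$ span a primitive sublattice of rank four, so $W$ is simply connected.

The class of $B \to S$ has type $(1,1)$, so its Leray differential vanishes. Hence $B$ satisfies $(*)$, and $H^2(S, \mcO_S)$ injects into $H^2(B, \mcO_B)$. It follows that \eqref{eq:res} is zero for $W \to B$. By Proposition \ref{prop:line}, some line bundle of degree zero on a fibre of $W \to B$ is stable for every pre-stability condition. Its Chern character vanishes as in Lemma \ref{lem:bundle} (1), because $c$ remains non-zero in $H^2(B, \bC)$.
\end{rmk}

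\section{Construction of Bridgeland stability conditions} \label{sec:exist}

Let $X$ be a threefold containing no divisor. Let $\mcT$ be the category of torsion sheaves, and $\mcF$ the category of torsion free sheaves. By assumption, every sheaf in $\mcT$ has dimension at most one. Let $\mcT_0 \subset \mcT$ be the subcategory of zero-dimensional sheaves. By \cite{hrs96},
\[
\mcA:=\langle \mcF[1], \mcT \rangle
\]
is the heart of a bounded t-structure on $D^b(X)$.

\begin{lem} \label{lem:heart}
The categories $\mcT$ and $\mcT_0$ are Serre subcategories of $\mcA$. The category $\mcA$ is noetherian, and $\mcA/\mcT_0$ has finite length.
\end{lem}

\begin{proof}
Let $0 \to M \to E \to Q \to 0$ be exact in $\mcA$. Suppose first that $E \in \mcT$. Then $\mcH^{-1}(M)=0$, and the torsion free sheaf $\mcH^{-1}(Q)$ embeds in the torsion sheaf $\mcH^0(M)$. So $\mcH^{-1}(Q)=0$, and we have an exact sequence of sheaves. This proves the first claim. It also shows that the objects of $\mcT$ are noetherian in $\mcA$ and have finite length in $\mcA/\mcT_0$.

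Call a non-zero torsion free sheaf \emph{minimal} if it has no non-zero subsheaf of smaller rank. Suppose next that $E=R[1]$, with $R$ minimal and reflexive. Then $\mcH^0(Q)=0$, and we have an exact sequence
\[
0 \to \mcH^{-1}(M) \to R \to \mcH^{-1}(Q) \to \mcH^0(M) \to 0.
\]
If $\mcH^{-1}(M)=0$, then $R$ and the torsion free sheaf $\mcH^{-1}(Q)$ agree outside a subset of codimension at least two. They are equal by reflexivity, so $M=0$. Otherwise $R/\mcH^{-1}(M)$ is a torsion subsheaf of $\mcH^{-1}(Q)$, so it vanishes. Then $\mcH^{-1}(Q) \cong \mcH^0(M)$ is both torsion and torsion free, so $Q=0$. Thus $R[1]$ is simple in $\mcA$.

Every torsion free sheaf is an iterated extension of minimal ones. For a minimal sheaf $G$, the double dual is minimal, and
\[
0 \to G^{\vee\vee}/G \to G[1] \to G^{\vee\vee}[1] \to 0
\]
is exact in $\mcA$. So every object of $\mcA$ is an iterated extension of simple objects and objects of $\mcT$. The remaining claims follow.
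\end{proof}

Let $\ell(E)$ be the length of $E \in \mcA$ in the quotient $\mcA/\mcT_0$. It is additive, so it defines a homomorphism $\ell \colon K(X)=K(\mcA) \to \bZ$. We put
\[
Z(E):=-\chi(X, E)+i\,\ell(E).
\]

\begin{thm} \label{thm:exist}
The pair $(Z, \mcA)$ is a stability condition with respect to $(\chi, \ell) \colon K(X) \to \bZ^2$. All skyscraper sheaves are stable of phase one.
\end{thm}

\begin{proof}
For $0 \neq E \in \mcA$ we have $\ell(E) \geq 0$. If $\ell(E)=0$, then $E \in \mcT_0$, and $\chi(X, E)>0$. So $Z$ is a stability function on $\mcA$. Its imaginary part takes discrete values, and $\mcA$ is noetherian by Lemma \ref{lem:heart}. Under these two conditions Harder--Narasimhan filtrations exist \cite[Proposition 4.10]{ms17}. The support property holds because $Z$ is injective on $\bZ^2 \otimes \bR$. Finally, $\mcO_x$ is simple in $\mcA$, and $Z(\mcO_x)=-1$.
\end{proof}

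\begin{rmk} \label{rmk:clemens}
By a Clemens manifold we mean a threefold with $b_2=0$, obtained from a projective Calabi--Yau threefold by contracting disjoint $(-1,-1)$-curves and taking a small smoothing. It is balanced by \cite{fly12}. A divisor would therefore have a non-zero class in $H_4(X, \bR)=0$. So there is none, and Theorem \ref{thm:exist} applies.

If $X$ contains a smooth curve $C$, then $\ch(\mcO_C)$ is a multiple of the class of a point. By Proposition \ref{prop:positive}, no topological stability condition on $X$ makes all skyscraper sheaves stable.
\end{rmk}

\begin{rmk} \label{rmk:nodiv}
Let $S$ be a K3 surface with $\NS(S) \cong \langle -4 \rangle^{\oplus 2}$, and let $c_1, c_2$ be a basis of this lattice. Then $S$ contains no curves, and it has a K\"ahler class orthogonal to $\NS(S)$. The elliptic bundle with class $c_1+ic_2$ is a simply connected Goldstein--Prokushkin threefold. It has no divisors, by Lemma \ref{lem:bundle} (1). So it has a stability condition by Theorem \ref{thm:exist}, but none of Bott--Chern type by Corollary \ref{cor:main}.
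\end{rmk}

\end{document}
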